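\documentclass[11pt,letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\HOR}{\mathrm{HOR}}
\newcommand{\VER}{\mathrm{VER}}
\newcommand{\MIX}{\mathrm{MIX}}
\newcommand{\runi}{\rho_{\mathrm{uni}}}
\newcommand{\rmix}{\rho_{\mathrm{mix}}}
\newcommand{\rgui}{\rho_{\mathrm{gui}}}
\newcommand{\Oh}{\mathcal{O}}

\title{Improved bounds for two-stage and guillotine bin packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In two-dimensional bin packing, rectangles are packed without rotation into as few unit squares as possible. We ask how many more bins are needed if every bin has to be separable by edge-to-edge cuts, either in two stages or in any number of stages. In both cases the best known asymptotic ratio is Caprara's harmonic bound $T_\infty\approx 1.691$ from 2002, and he conjectured that two stages suffice for the ratio $3/2$. We refute this conjecture for packings in which the direction of the first stage is chosen once for the whole instance: there are instances on which both directions need $\frac85\OPT$ bins. If the direction may change from bin to bin, we give a polynomial-time algorithm that uses $\frac{149}{90}\OPT+\Oh(\sqrt{\OPT})$ bins. Hence the worst-case ratio between guillotine and unrestricted packings is below $1.656$, and the harmonic bound is not tight for it.
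\end{abstract}

\section{Introduction}

An instance of two-dimensional bin packing is a finite set $I$ of items, where item $i$ is a rectangle of width $w_i\in(0,1]$ and height $h_i\in(0,1]$. The items have to be placed in unit squares, called bins, parallel to the axes and without rotation or overlap. We write $\OPT$ for the least number of bins.

Cutting machines usually permit only special packings. A bin is a \emph{guillotine} bin if its items can be separated by recursive axis-parallel cuts from edge to edge that damage no item. The simplest such bins have two stages. A \emph{shelf} is a set of items of total width at most $1$, and its height is the largest height in it. A bin is \emph{horizontal} if its items can be partitioned into shelves of total height at most $1$. Exchanging widths and heights defines \emph{columns} and \emph{vertical} bins. Let $\HOR$ and $\VER$ be the least number of bins if all bins have to be horizontal or all have to be vertical, respectively. Let $\MIX$ be the least number if each bin may be of either kind.

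We study the asymptotic worst-case ratio to $\OPT$, that is, the limit superior as $\OPT\to\infty$. We denote it by $\runi$ for $\min\{\HOR,\VER\}$, by $\rmix$ for $\MIX$, and by $\rgui$ for the best guillotine packing. It is known that
\[
\tfrac43\le\rgui\le\rmix\le\runi\le T_\infty=1+\tfrac12+\tfrac16+\tfrac1{42}+\dots\approx1.691 ,
\]
where the last inequality is due to Caprara \cite{Cap02,Cap08}. The ratios for guillotine packings and for two-stage packings are two of the ten open problems in the survey \cite{CKPT17}. The survey records the conjecture that $\rgui=4/3$, and Caprara's conjecture that two-stage packings achieve the ratio $3/2$. For one prescribed direction $T_\infty$ is tight, so Caprara's conjecture presupposes that the direction can be chosen. It can be chosen once ($\runi\le3/2$) or for each bin ($\rmix\le 3/2$). We consider both versions.

\paragraph{Results and methodology.}
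Our first result shows that the first version is false.

\begin{thm}\label{thm:lower}
For each $N\in\mathbb N$ there is an instance that fits into $N$ bins and satisfies $\min\{\HOR,\VER\}\ge\frac85N$. Hence $\runi\ge 8/5$. Furthermore, $\rmix\ge13/9$.
\end{thm}

The instance has four item types. Its packing forces the ratio $8/5$ on horizontal bins while using only four fifths of the bin height for this purpose. The spare room holds the item that is needed to force the same ratio on vertical bins.

Our second result is, to our knowledge, the first general upper bound on $\rmix$ or $\rgui$ below $T_\infty$.

\begin{thm}\label{thm:upper}
There is a polynomial-time algorithm that packs each instance into at most $\frac{149}{90}\OPT+\Oh(\sqrt{\OPT})$ bins, each of which is horizontal or vertical. Hence $\rgui\le\rmix\le149/90<1.656$.
\end{thm}

For this theorem we use two rows of tall items, as in the approach that Jansen and Rau \cite{JR17}, building on Nadiradze and Wiese \cite{NW16}, used for pseudo-polynomial strip packing. A vertical line meets at most two items that are taller than a third of the packing, so they arrange these items in a bottom row and a top row. The remaining narrow items are treated as vertical slices, and those that are displaced go to an extra area. Their improvement comes from proving that a fixed fraction can be kept out of that area.

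In our setting the analogue of the extra area consists of vertical bins filled with Caprara's columns. The number of these bins depends only on a sliced packing, more precisely on the heaviest vertical line under certain weights. We keep a fixed fraction of two classes of tall items out of the columns and put them into bins with a bottom row and a top row. The key is Lemma~\ref{lma:structure}: at a price of $\frac7{45}\OPT$ such bins, the weight of every line drops to at most $3/2$.

Finally, we show that the conjectured value is attained when the items are thin enough. An instance is \emph{$\delta$-skewed} if each item has a side of length at most $\delta$.

\begin{thm}\label{thm:thin}
Let $0<\delta\le1/2$.
\begin{enumerate}
\item[(a)] Each $\delta$-skewed instance satisfies $\min\{\HOR,\VER\}\le\frac{3}{2(1-\delta)}\OPT+\Oh(\sqrt{\OPT})$. For each $\delta$, the asymptotic ratio on these instances is at least $3/2$.
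\item[(b)] Each $\delta$-skewed instance satisfies $\MIX\le\frac{4}{3-2\delta}\OPT+\Oh(\sqrt{\OPT})$.
\item[(c)] If no item has one side longer than $1/2$ and the other side longer than $1/5$, then $\MIX\le\frac32\OPT+\Oh(\sqrt{\OPT})$.
\end{enumerate}
\end{thm}

We do not determine any of the three ratios exactly. In particular, the second version of Caprara's conjecture remains open outside the cases of Theorem~\ref{thm:thin}, and so does the conjecture $\rgui=4/3$. Table~\ref{tab:bounds} lists the resulting ranges.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
ratio & conjectured & lower bound & upper bound\\
\midrule
$\runi$ & $\le 3/2$ & $\mathbf{8/5}$ & $T_\infty$\\
$\rmix$ & $\le 3/2$ & $\mathbf{13/9}$ & $\mathbf{149/90}$\\
$\rgui$ & $4/3$ & $4/3$ & $\mathbf{149/90}$\\
\bottomrule
\end{tabular}
\caption{The bounds in bold are proved in this paper.}
\label{tab:bounds}
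\end{table}

\paragraph{Related work.}
Chung, Garey and Johnson \cite{CGJ82} gave a two-stage algorithm with asymptotic ratio $2.125$. Caprara \cite{Cap02} lowered this to $T_\infty$, the constant of the harmonic algorithm of Lee and Lee \cite{LL85}. Later algorithms reached $1.526$ \cite{BCS09}, $3/2+\varepsilon$ \cite{JP16} and $1.406$ \cite{BK14}. Their packings need not be guillotine packings, so they do not bound $\rgui$.

The restricted problems themselves can be solved almost optimally. Caprara, Lodi and Monaci \cite{CLM05} found an asymptotic approximation scheme for two stages, and Bansal, Lodi and Sviridenko \cite{BLS05} found one for guillotine packings. The ratios above describe how far these schemes can be from the unrestricted optimum.

Khan and Sharma \cite{KS23} proved that the guillotine ratio on $\delta$-skewed instances tends to $4/3$ as $\delta\to0$. Their packings have four stages. Theorem~\ref{thm:thin}(b) shows that two stages are enough for this limit.

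\paragraph{Organization of this paper.}
Section~\ref{sec:simplify} collects known tools that turn our questions into one-dimensional ones. Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}. In Section~\ref{sec:upper} we prove the structural lemma, and in Section~\ref{sec:algorithm} we derive the algorithm of Theorem~\ref{thm:upper} from it. Section~\ref{sec:thin} deals with thin items.

\section{Simplifying the problem to one dimension}
\label{sec:simplify}

For $x\in(0,1]$ let $f(x):=1/\lfloor1/x\rfloor$. Since $1/(\lfloor 1/x\rfloor+1)<x$, we have
\begin{equation}\label{eq:f}
x\le f(x)\le2x,\qquad\text{and}\qquad f(x)\le\tfrac{k+1}{k}\,x\quad\text{if }x\le\tfrac1k,\ k\in\mathbb N .
\end{equation}
A nondecreasing function $\varphi:(0,1]\to[0,1]$ is \emph{dual feasible} if $\sum_j\varphi(x_j)\le1$ whenever $\sum_jx_j\le1$. The identity is dual feasible, and each dual feasible function satisfies $\varphi\le f$.

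The configuration LP for a list $S$ of numbers in $(0,1]$ has one variable for each multiset of sizes from $S$ with sum at most $1$. It asks for a minimum fractional cover of $S$ by these multisets. If its value is $z$, then the algorithm of Karmarkar and Karp \cite{KK82} packs $S$ into $z+\Oh(\log^2(2+z))$ one-dimensional unit bins in polynomial time. We use this result in its dual form.

\begin{lma}\label{lma:onedim}
Let $D\ge1$, and suppose that $\sum_{s\in S}\varphi(s)\le D$ for each dual feasible $\varphi$. Then $S$ can be packed into $D+\Oh(\sqrt D)$ unit bins in polynomial time.
\end{lma}

\begin{proof}
Let $(y_s)$ be an optimal dual solution of the configuration LP, with one nonnegative value for each size. Define $\varphi(x):=\max\{y_s: s\le x\}$, where the maximum of the empty set is $0$. Consider numbers $x_j$ with sum at most $1$. Drop those with $\varphi(x_j)=0$ and replace each other one by a size that attains the maximum. The result is a configuration, so $\varphi$ is dual feasible. Therefore $z=\sum_{s\in S}y_s\le\sum_{s\in S}\varphi(s)\le D$.
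\end{proof}

A \emph{sliced packing} assigns to each item $i$ a bin and a half-open interval of length $w_i$ in $[0,1)$. A \emph{line} is the set of items in one bin whose intervals contain a given point. We require that the heights in each line sum to at most $1$. Each packing yields a sliced packing with the same number of bins. The next lemma is the rescaling argument of Fekete and Schepers \cite{FS04}.

\begin{lma}\label{lma:lines}
Consider a sliced packing into $N$ bins and weights $d_i\ge0$ such that each line has total weight at most $c$. Then $\sum_{i\in I}\varphi(w_i)d_i\le cN$ for each dual feasible $\varphi$.
\end{lma}

\begin{proof}
It suffices to treat one bin. Write $j\prec i$ if the interval of $j$ lies entirely to the left of the interval of $i$. Let $p_i$ be the maximum of $\varphi(w_{j_1})+\dots+\varphi(w_{j_r})$ over all chains $j_1\prec\dots\prec j_r\prec i$ with $r\ge0$. Give $i$ the new interval $[p_i,p_i+\varphi(w_i))$. It lies in $[0,1)$, because each chain has total width at most $1$.

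If $j\prec i$, then $p_j+\varphi(w_j)\le p_i$. So the items whose new intervals contain a given point have pairwise intersecting old intervals. They belong to a common line and weigh at most $c$. Integrating over $[0,1)$ gives the claim.
\end{proof}

The third tool is Caprara's construction of columns \cite{Cap02}.

\begin{lma}\label{lma:columns}
Let $J$ be a set of items and $D\ge1$. Suppose that $\sum_{i\in J}\varphi(w_i)f(h_i)\le D$ for each dual feasible $\varphi$. Then $J$ can be packed into $D+\Oh(\sqrt D)$ vertical bins in polynomial time.
\end{lma}

\begin{proof}
Let $J$ be nonempty and let $A$ be its total area. Taking the identity for $\varphi$ shows $A\le D$. Set $K:=\lceil\sqrt A\rceil+1$. For $1\le k<K$, class $k$ consists of the items with $\lfloor1/h_i\rfloor=k$. Class $K$ consists of the items with $h_i\le1/K$.

We sort each class by nonincreasing width and stack its items in this order, starting a new column whenever the next item does not fit. In each class, every column $C$ except the last one satisfies $\sum_{i\in C}f(h_i)\ge1-1/K$. The column after $C$ is no wider than any item of $C$. So its width $w$ satisfies
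\[
\varphi(w)\le\Bigl(1+\frac1{K-1}\Bigr)\sum_{i\in C}\varphi(w_i)f(h_i).
\]
The first column of each class has $\varphi$-value at most $1$. By \eqref{eq:f} we have $\varphi(w_i)f(h_i)\le4w_ih_i$. Hence the $\varphi$-values of all column widths sum to at most $K+D+4A/(K-1)=D+\Oh(\sqrt D)$. We apply Lemma~\ref{lma:onedim} to these widths.
\end{proof}

With the weights $d_i=f(h_i)$ each line weighs at most $T_\infty$ \cite{LL85}, so Lemmas~\ref{lma:lines} and~\ref{lma:columns} give Caprara's bound. Both lemmas also hold with widths and heights exchanged.

We need one more elementary fact. Let $1\ge\varphi_1\ge\dots\ge\varphi_n\ge0$, let $a_1,\dots,a_n$ be real, and let $c\ge0$. Summation by parts shows that
\begin{equation}\label{eq:abel}
a_1+\dots+a_j\le c\ \text{ for all }j\qquad\Longrightarrow\qquad\sum_{j=1}^na_j\varphi_j\le c .
\end{equation}

\section{Improving the lower bounds}
\label{sec:lower}

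In this section we scale the bins so that all sizes are integers. Our instances are based on the familiar \emph{pinwheel}: two blocks of size $a\times b$ and two blocks of size $b\times a$, with $a>b$, fit into the four corners of a square of side $a+b$. They leave a square hole of side $a-b$ in the middle. To bound the number of bins from below, we give each item a value and bound the value of a single bin.

\begin{lma}\label{lma:eightfifths}
For each $N$ there is an instance that fits into $N$ bins and has $\HOR=\VER\ge\frac85N$.
\end{lma}

\begin{proof}
The bins have size $1000\times1000$. The instance consists of the following items.
\begin{center}
\begin{tabular}{ccccc}
\toprule
type & width & height & number & value\\
\midrule
$P$ & $501$ & $201$ & $4N$ & $10$\\
$P'$ & $201$ & $501$ & $4N$ & $5$\\
$Q$ & $804$ & $91$ & $N$ & $0$\\
$Q'$ & $91$ & $804$ & $N$ & $4$\\
\bottomrule
\end{tabular}
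\end{center}
Two items of type $P$ form a block of size $501\times402$, and two of type $P'$ form a block of size $402\times501$. Two blocks of each kind form a pinwheel in $[0,903]^2$. We add an item of type $Q$ at $[0,804]\times[903,994]$ and one of type $Q'$ at $[903,994]\times[0,804]$, see Figure~\ref{fig:pinwheel}. So $N$ bins suffice. The instance does not change when widths and heights are exchanged, and therefore $\HOR=\VER$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=0.006cm,y=0.006cm]
\draw[very thick] (0,0) rectangle (1000,1000);
\draw[fill=black!10] (0,0) rectangle (501,201) node[midway]{$P$};
\draw[fill=black!10] (0,201) rectangle (501,402) node[midway]{$P$};
\draw[fill=black!10] (402,501) rectangle (903,702) node[midway]{$P$};
\draw[fill=black!10] (402,702) rectangle (903,903) node[midway]{$P$};
\draw[fill=black!25] (501,0) rectangle (702,501) node[midway]{$P'$};
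\draw[fill=black!25] (702,0) rectangle (903,501) node[midway]{$P'$};
\draw[fill=black!25] (0,402) rectangle (201,903) node[midway]{$P'$};
\draw[fill=black!25] (201,402) rectangle (402,903) node[midway]{$P'$};
\draw[fill=black!40] (0,903) rectangle (804,994) node[midway]{$Q$};
\draw[fill=black!40] (903,0) rectangle (994,804) node[midway]{$Q'$};
\end{tikzpicture}
\caption{One bin of the instance from Lemma~\ref{lma:eightfifths}.}
\label{fig:pinwheel}
\end{figure}

We claim that a shelf of height $H$ has value at most $10\lfloor H/201\rfloor$. There are four possible heights.
\begin{itemize}
\item If $H=91$, the shelf contains only type $Q$ and has value $0$.
\item If $H=201$, it contains only the types $P$ and $Q$. Both are wider than $500$, so there is just one item and the value is at most $10$.
\item If $H=501$, it contains only the types $P$, $P'$ and $Q$. Each of them has value at most $5\lfloor w/201\rfloor$, where $w$ is its width. So the shelf has value at most $5\lfloor1000/201\rfloor=20$.
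\item If $H=804$, we use that each type has value at most $4\lfloor w/91\rfloor$. So the shelf has value at most $4\lfloor1000/91\rfloor=40$.
\end{itemize}
This proves the claim. It follows that a horizontal bin has value at most $10\lfloor1000/201\rfloor=40$. The instance has total value $(40+20+4)N=64N$, so $\HOR\ge64N/40=8N/5$.
\end{proof}

The next instance shows that two stages cannot reach the ratio $4/3$, even if each bin has its own direction.

\begin{lma}\label{lma:thirteen}
We have $\rmix\ge13/9$.
\end{lma}

\begin{proof}
Let $q\ge3$ be an integer and let the bins have side $3q$. We form a pinwheel from two \emph{large} items of size $(2q-1)\times(q+1)$ and two of size $(q+1)\times(2q-1)$. We fill its hole with $(q-2)^2$ unit squares. The instance consists of $N$ copies of this bin. A large item has value $3q^2$, and a unit square has value $1$.

The unit squares in a shelf have total value at most $3q$. A shelf of height $q+1$ contains at most one large item, and a shelf of height $2q-1$ contains at most two. So a shelf of height $H\in\{1,q+1\}$ has value at most $3qH$, and a shelf of height $H=2q-1$ has value at most $3q(H+2)$. A bin contains at most one shelf of the last kind. Hence a horizontal bin has value at most $3q(3q+2)$. By symmetry of the items and their values, the same holds for a vertical bin. Thus
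\[
\MIX\ge\frac{12q^2+(q-2)^2}{3q(3q+2)}\,N ,
\]
and the factor tends to $13/9$ as $q\to\infty$.
\end{proof}

In both families $\OPT$ tends to infinity with $N$, because the total area does. This completes the proof of Theorem~\ref{thm:lower}.

\section{Improving the upper bound}
\label{sec:upper}

By \eqref{eq:f}, a line can weigh more than $3/2$ under the weights $f(h_i)$ only if it contains an item taller than $1/2$. The heaviest lines contain one item just above $1/2$ and one just above $1/3$. Two such items fit on top of each other, but Lemma~\ref{lma:columns} never combines them. We therefore single out the classes
\[
X:=\{i\in I:\tfrac12<h_i\le\tfrac{19}{30}\}\qquad\text{and}\qquad Y:=\{i\in I:\tfrac13<h_i\le\tfrac{11}{30}\}.
\]
A bottom row of items from $X$ and a top row of items from $Y$ always form a horizontal bin.

Let $\alpha:=7/45$. We will move a fraction $\alpha$ of $X$ and a fraction $\alpha/2$ of $Y$ into such bins. What remains is described by the weights
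\[
d_i:=\begin{cases}
1-\alpha & \text{if } i\in X,\\
\frac12-\frac\alpha4 & \text{if } i\in Y,\\
f(h_i) & \text{otherwise.}
\end{cases}
\]

\begin{lma}[Structural Lemma]\label{lma:structure}
Let $L$ be a set of items with total height at most $1$. Then $L$ contains at most one item of $X$ and at most two items of $Y$, and $\sum_{i\in L}d_i\le3/2$.
\end{lma}

\begin{proof}
The first two claims are clear. Note that $d_i\le f(h_i)$ for all $i$. If no item of $L$ is taller than $1/2$, then \eqref{eq:f} with $k=2$ bounds the weight by $3/2$.

Otherwise $L$ contains exactly one item $t$ taller than $1/2$, and at most one further item $s$ taller than $1/3$. We call all other items of $L$ \emph{low}. There are five cases.
\begin{enumerate}
\item \emph{$t\notin X$ and $s$ does not exist.} Since $h_t>19/30$, the low items have total height less than $11/30$. By \eqref{eq:f} with $k=3$, the weight is at most $1+\frac43\cdot\frac{11}{30}=\frac{67}{45}<\frac32$.

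\item \emph{$t\notin X$ and $s$ exists.} Then $h_s<11/30$, so $s\in Y$. The low items have total height less than $1/30$. With $k=30$, the weight is at most
\[
1+\Bigl(\frac12-\frac\alpha4\Bigr)+\frac{31}{30}\cdot\frac1{30}=\frac32-\frac{35}{900}+\frac{31}{900}<\frac32 .
\]

\item \emph{$t\in X$ and $s\in Y$.} The low items have total height less than $1/6$. With $k=6$, the weight is at most
\[
(1-\alpha)+\Bigl(\frac12-\frac\alpha4\Bigr)+\frac76\cdot\frac16=\frac32-\frac{5\alpha}4+\frac7{36}=\frac32 .
\]

\item \emph{$t\in X$, and $s$ exists but $s\notin Y$.} Then $h_s>11/30$, so the low items have total height less than $2/15<1/7$. With $k=7$, the weight is at most
\[
(1-\alpha)+\frac12+\frac87\cdot\frac2{15}=\frac32-\frac{49}{315}+\frac{48}{315}<\frac32 .
\]

\item \emph{$t\in X$ and $s$ does not exist.} The low items have total height less than $1/2$, so at most one of them is taller than $1/4$. If there is one, it weighs $1/3$ and the others have total height less than $1/4$. With $k=4$, the low items weigh at most $\max\{\frac13+\frac54\cdot\frac14,\ \frac54\cdot\frac12\}=\frac{31}{48}$. The total weight is at most $\frac{38}{45}+\frac{31}{48}=\frac{1073}{720}<\frac32$. \qedhere
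\end{enumerate}
\end{proof}

The fractions of $X$ and $Y$ have to be removed evenly from all lines, although the algorithm does not know the lines. By Lemma~\ref{lma:lines}, it is enough to remove them evenly with respect to all dual feasible functions. The next lemma does this.

\begin{lma}\label{lma:select}
Given a set $Z$ of items and a rational $\beta\in[0,1]$, we can find in polynomial time a subset $Z'\subseteq Z$ such that each dual feasible $\varphi$ satisfies
\[
\sum_{i\in Z'}\varphi(w_i)\le\beta\sum_{i\in Z}\varphi(w_i)
\qquad\text{and}\qquad
\sum_{i\in Z\setminus Z'}\varphi(w_i)\le(1-\beta)\sum_{i\in Z}\varphi(w_i)+1 .
\]
\end{lma}

\begin{proof}
Sort $Z$ by nonincreasing width. Select the $j$-th item if $\lfloor\beta j\rfloor>\lfloor\beta(j-1)\rfloor$. Among the first $j$ items, at most $\beta j$ are selected and at most $(1-\beta)j+1$ are not. Both inequalities follow from \eqref{eq:abel}.
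\end{proof}

\section{Algorithm}
\label{sec:algorithm}

The algorithm has three steps, each of which takes polynomial time.
\begin{enumerate}
\item Use Lemma~\ref{lma:select} to select $X'\subseteq X$ with $\beta=\alpha$ and $Y'\subseteq Y$ with $\beta=\alpha/2$.
\item Apply the algorithm of Lemma~\ref{lma:onedim} to the widths of $X'$, and separately to the widths of $Y'$. This partitions both sets into shelves. Put the $j$-th shelf of $X'$ and the $j$-th shelf of $Y'$, as far as they exist, into a common horizontal bin.
\item Pack $R:=I\setminus(X'\cup Y')$ into vertical bins with Lemma~\ref{lma:columns}.
\end{enumerate}

\begin{lma}\label{lma:algorithm}
If $I$ has a sliced packing into $N\ge1$ bins, then the algorithm uses at most $\frac{149}{90}N+\Oh(\sqrt N)$ bins.
\end{lma}

\begin{proof}
Let $\varphi$ be dual feasible. By Lemma~\ref{lma:structure}, each line contains at most one item of $X$ and at most two of $Y$. Lemma~\ref{lma:lines}, applied to the indicator weights of $X$ and of $Y$, gives $\sum_{i\in X}\varphi(w_i)\le N$ and $\sum_{i\in Y}\varphi(w_i)\le2N$. By the choice of $X'$ and $Y'$,
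\[
\sum_{i\in X'}\varphi(w_i)\le\alpha N\qquad\text{and}\qquad\sum_{i\in Y'}\varphi(w_i)\le\alpha N .
\]
So each of the two sets needs at most $\alpha N+\Oh(\sqrt N)$ shelves, and step~2 uses at most this many bins. These bins are feasible because $\frac{19}{30}+\frac{11}{30}=1$.

We have $f(h_i)=1$ on $X$ and $f(h_i)=1/2$ on $Y$. The second inequality of Lemma~\ref{lma:select}, followed by Lemmas~\ref{lma:structure} and~\ref{lma:lines}, gives
\[
\sum_{i\in R}\varphi(w_i)f(h_i)\le\sum_{i\in I}\varphi(w_i)d_i+1+\frac12\le\frac32N+\frac32 .
\]
Hence step~3 uses at most $\frac32N+\Oh(\sqrt N)$ bins. Finally, $\frac32+\frac7{45}=\frac{149}{90}$.
\end{proof}

Theorem~\ref{thm:upper} is the case $N=\OPT$. The lemma is stronger, since its guarantee holds against the best sliced packing, which is the optimum of demand bin packing \cite{DBP26}.

\section{Improving the bounds for thin items}
\label{sec:thin}

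Let $N:=\OPT$. We apply Lemma~\ref{lma:lines} to an optimal packing, once with the weights $h_i$ and once in the other direction with the weights $w_i$. This shows that each dual feasible $\varphi$ satisfies
\begin{equation}\label{eq:both}
\sum_{i\in I}\varphi(w_i)h_i\le N\qquad\text{and}\qquad\sum_{i\in I}\varphi(h_i)w_i\le N .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:thin}(a)]
For $x\le\delta$ we have $f(x)\le x/(1-\delta)$. If $h_i\le\delta$, then $\varphi(w_i)f(h_i)\le\varphi(w_i)h_i/(1-\delta)$. If $h_i>\delta$, then $w_i\le\delta$, and $\varphi\le f$ gives
\[
\varphi(w_i)f(h_i)\le2\varphi(w_i)h_i\le\varphi(w_i)h_i+\frac{w_ih_i}{1-\delta}.
\]
Let $A_1$ be the total area of the items with $h_i>\delta$. By \eqref{eq:both} and Lemma~\ref{lma:columns}, we get $\VER\le(N+A_1)/(1-\delta)+\Oh(\sqrt N)$. In the same way $\HOR\le(N+A_2)/(1-\delta)+\Oh(\sqrt N)$, where $A_2$ is the total area of the items with $w_i>\delta$. No item is counted twice, so $\min\{A_1,A_2\}\le N/2$. This proves the upper bound.

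For the lower bound let $q\ge2$ be an integer with $1/(2q)\le\delta$, and scale the bins to side $2q$. Take a pinwheel with $a=q+1$ and $b=q-1$ and cut its blocks lengthwise into strips. We obtain $2(q-1)$ items of size $(q+1)\times1$, which get the value $2q$, and $2(q-1)$ items of size $1\times(q+1)$, which get the value $q+1$.

A shelf contains at most one item of the first kind. So a shelf of height $1$ has value at most $2q$, and a shelf of height $q+1$ has value at most $2q(q+2)$. A bin contains at most one shelf of height $q+1$, so a horizontal bin has value at most $2q(2q+1)$. For $M$ copies of the pinwheel we obtain
\[
\VER=\HOR\ge\frac{2(q-1)(3q+1)}{2q(2q+1)}\,M ,
\]
and the factor tends to $3/2$ as $q\to\infty$.
\end{proof}

For the other two parts we distribute the items between the two directions. Let $e(x):=x/f(x)=x\lfloor1/x\rfloor$.

\begin{lma}\label{lma:share}
If $e(w_i)+e(h_i)\ge\gamma\ge1$ for all items $i$, then $\MIX\le\frac2\gamma N+\Oh(\sqrt N)$.
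\end{lma}

\begin{proof}
Give item $i$ the share $x_i:=e(h_i)/(e(w_i)+e(h_i))$. Then
\begin{equation}\label{eq:share}
x_if(h_i)\le h_i/\gamma\qquad\text{and}\qquad(1-x_i)f(w_i)\le w_i/\gamma .
\end{equation}
We round the shares as follows. Let $K:=\lceil\sqrt N\rceil$ and $\lambda:=1+1/K$. For $j\ge0$, let $V_j$ be the list of items with $\lambda^{-j-1}<f(h_i)\le\lambda^{-j}$, sorted by nonincreasing width. Let $H_j$ be the list of items with $\lambda^{-j-1}<f(w_i)\le\lambda^{-j}$, sorted by nonincreasing height.

The prefixes of the lists $V_j$ form a laminar family, and so do the prefixes of the lists $H_j$. The incidence matrix of a union of two laminar families is totally unimodular \cite[Chapter~41]{Sch03}. Hence there is a set $J\subseteq I$ such that $|J\cap F|$ differs from $\sum_{i\in F}x_i$ by at most $1$ for each such prefix $F$.

Let $\varphi$ be dual feasible. Applying \eqref{eq:abel} to $V_j$ gives
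\[
\sum_{i\in J\cap V_j}\varphi(w_i)f(h_i)\le\lambda^{-j}\Bigl(1+\sum_{i\in V_j}x_i\varphi(w_i)\Bigr)\le\lambda^{-j}+\lambda\sum_{i\in V_j}x_i\varphi(w_i)f(h_i).
\]
We sum over $j$ and use \eqref{eq:share} and \eqref{eq:both}. The result is
\[
\sum_{i\in J}\varphi(w_i)f(h_i)\le K+1+\lambda N/\gamma=N/\gamma+\Oh(\sqrt N).
\]
By Lemma~\ref{lma:columns}, the set $J$ fits into $N/\gamma+\Oh(\sqrt N)$ vertical bins. The same argument with the lists $H_j$ and the shares $1-x_i$ packs $I\setminus J$ into $N/\gamma+\Oh(\sqrt N)$ horizontal bins.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}(b) and (c)]
We always have $e(x)\ge1/2$ and $e(x)\ge1-x$. So in a $\delta$-skewed instance we can take $\gamma=3/2-\delta$, which proves (b).

For (c) we take $\gamma=4/3$. If both sides of an item are at most $1/2$, then \eqref{eq:f} gives $e(w_i)+e(h_i)\ge\frac23+\frac23$. Otherwise one side is at most $1/5$, and $e(w_i)+e(h_i)\ge\frac12+\frac56$.
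\end{proof}

\section{Conclusion}

Taking the better of the two cutting directions does not achieve the ratio $3/2$. It does so in the limit of skewed instances, but in general the ratio is at least $8/5$. On the other hand, the harmonic bound can be beaten with two stages once bins of both directions are combined, which gives $\rgui\le149/90$.

We do not know whether $\runi$ equals $8/5$, or even whether it is smaller than $T_\infty$. For the question whether $\rmix\le3/2$, Theorem~\ref{thm:thin}(c) shows that the only obstacles are items with one side above $1/2$ and the other above $1/5$. Each bin contains only a constant number of them, which makes this question a natural next step towards the conjecture $\rgui=4/3$.

\end{document}
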